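\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sone}{\mathbb{S}^1}
\newcommand{\Yb}{\bar{Y}}
\newcommand{\Ub}{\bar{U}}
\newcommand{\vb}{\bar{v}}
\newcommand{\Wv}{\mathcal{W}_v}
\newcommand{\Ht}{\widetilde{H}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\im}{im}

\begin{document}

\title{On the Weil-étale cohomology of number fields in all degrees}
\author{Claude}
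\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the cohomology sheaves of Morin's étale complex for Lichtenbaum's Weil-étale cohomology, for any number field and any $\Z$-constructible coefficients, and we prove that those of positive degree are acyclic. Then we show that the truncation of this complex in degree two has the expected hypercohomology and is a direct summand. Finally we determine Lichtenbaum's groups in all degrees, and we prove that the ring they form determines the number field.
\end{abstract}

\maketitle

\footnotetext{\emph{Mathematics subject classification}: 14F20 (primary), 11R34 (secondary). \emph{Keywords}: Weil-étale cohomology, Weil group, real places, invariant ring.}

\section{Introduction}

Lichtenbaum predicts in \cite{Li} that a scheme of finite type over $\Z$ has Weil-étale cohomology groups with compact support which are finitely generated, almost all zero, and which govern its zeta function at $s=0$. Let $K$ be a number field, let $Y=Spec\,\mathcal{O}_K$, and let $\varphi:Y\rightarrow\Yb$ be obtained by adding the archimedean places. Using Weil groups, Lichtenbaum defines groups $H^n_W(\Yb,\Z)$ and shows that they have the predicted values for $n\leq3$. For totally imaginary $K$, Flach \cite{Fl} found that they have infinite rank in each even degree $n\geq4$. Morin \cite{Mo} realized these groups as the hypercohomology of a complex $R\Z$ of sheaves on the Artin-Verdier étale site. He proved (\cite{Mo} Theorems 9.4--9.6) that, when $K$ is totally imaginary, the cohomology sheaf $R^2\Z$ is acyclic and the complexes $\tau_{\leq2}R\Z$ and $\tau_{\leq2}R(\varphi_!\Z)$ have the expected hypercohomology, namely Lichtenbaum's groups in degrees at most three and zero above. In this paper we remove the hypothesis on $K$, we allow general coefficients, and we determine the part of the complex which is lost by truncation.

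From now on $K$ is any number field, and $F$ is a $\Z$-constructible or constant étale sheaf on $\Yb$ (more generally, an admissible sheaf in the sense of Definition \ref{def-adm}). The third section studies the cohomology of the connected component of the Weil group as a complex of Galois modules. In the fourth section we deduce the stalks of all the sheaves $R^qF$, and we prove (Theorem \ref{thm-acyclic})
$$H^p(\Yb_{et},R^qF)=0\quad\mbox{for all }p\geq1\mbox{ and }q\geq1.$$
We also obtain an explicit formula for the sheaf $R^2\Z$, which is treated indirectly in \cite{Mo}.

The fifth section concerns the complex $R_WF:=\tau_{\leq2}RF$. For every étale $\Yb$-scheme $\Ub$ we show (Theorem \ref{thm-trunc})
\begin{equation}\label{intro1}
H^n(\Ub_{et},R_WF)=H^n_W(\Ub,F)\ \mbox{ for }n\leq3,\qquad H^n(\Ub_{et},R_WF)=0\ \mbox{ for }n\geq4.
\end{equation}
These groups are finitely generated if $\Ub=\Yb$ and $F$ is $\Z$-constructible (Theorem \ref{thm-fg}). Moreover the whole complex breaks up into blocks (Theorem \ref{thm-split}):
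\begin{equation}\label{intro2}
RF\simeq R_WF\oplus\bigoplus_{k\geq1}\tau_{[4k,4k+2]}RF.
\end{equation}
For $F=\Z$, a block with $k\geq1$ is the sum of its shifted cohomology sheaves if and only if $K$ is totally imaginary.

In the last section we compute $H^n_W(\Yb,\Z)$ for all $n\geq4$ (Theorem \ref{thm-groups}). A real place produces infinite $2$-torsion in degrees $6,10,14,\dots$ Then we prove that \emph{two number fields are isomorphic as soon as their graded rings $H^*_W(\Yb,\Z)$ are isomorphic}, and that the same holds with coefficients in any field (Theorem \ref{thm-ring}).

The idea of computing with the symmetric powers of the character group of the connected component is due to Flach \cite{Fl}, who treats totally imaginary fields and $\Z$-coefficients. Morin's theorem was taken up in \cite{Mo2} and \cite{Ch}, again for totally imaginary fields. For general $K$, complexes of abelian groups with the expected cohomology have been defined through Artin-Verdier duality, without Weil groups (see \cite{FM} and \cite{Tr}). The closest recent work is that of Clausen \cite{Cl}, who refines the classifying space of the Weil group of any number field to a condensed anima without the unwanted cohomology. Over the generic point and for $F=\Z$, the vanishing in (\ref{intro1}) and a retraction onto the first summand of (\ref{intro2}) can be read off from his theorem. The real projective plane, which appears in Section \ref{sub-real}, is also his model for a real place. We do not construct a new topos here: all our results concern Lichtenbaum's original sites.

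\section{Notation}

We write $X^{(\N)}$ for the direct sum of countably infinitely many copies of a group $X$, and $X^{\mathcal{D}}$ for the Pontryagin dual. The units and the roots of unity of a number field $L$ are denoted by $U_L$ and $\mu_L$. Its idèle class group of norm one is $C^1_L$.

\subsection{Galois groups and Weil groups.}
Our reference for Weil groups is \cite{Ta}. For each place $v$ of $K$ we fix a place $\vb$ of $\bar{K}$ above it and a corresponding Weil map $\theta_v:W_{K_v}\rightarrow W_K$. Let $I_v\subset G_{K_v}\subset G_K$ be the inertia and decomposition groups, and let $G_{k(v)}=G_{K_v}/I_v$. By convention $I_v=G_{K_v}$ if $v$ is archimedean.

An exponent $1$ denotes the maximal compact subgroup of a Weil group. Thus $W^1_{K_v}$ is $I_v$ for finite $v$, the circle $\Sone$ for complex $v$, and the normalizer $Q$ of $\Sone$ in $SU(2)$ for real $v$. The group $W_{k(v)}=W_{K_v}/W^1_{K_v}$ is $\Z$ for finite $v$ and $\R$ for archimedean $v$. Let $D$ be the kernel of the surjection $W^1_K\rightarrow G_K$, and let $\Wv\subset W^1_K$ be the inverse image of $I_v$. Then $\theta_v$ embeds $W^1_{K_v}$ in $\Wv$.

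Let $\Sigma$ be the profinite set of embeddings $\bar{K}\rightarrow\mathbb{C}$. Its quotient $\Pi$ by complex conjugation is the set of archimedean places of $\bar{K}$. For $v\mid\infty$ we fix $\tau_v\in\Sigma$ above $\vb$. The Artin-Schreier theory of real closed fields gives the following.
\begin{itemize}
\item[(AS)] Every non-trivial finite subgroup of $G_K$ is conjugate to $I_v$ for some real place $v$. A non-trivial element of $G_K$ fixes at most one point of $\Pi$.
\end{itemize}

\subsection{Cohomology of topological groups.}\label{sub-top}
The cohomology of a topological group $W$ is that of its classifying topos $B_W$. All our coefficient modules $M$ are discrete. We use the following facts (see \cite{Fl}, in particular Propositions 5.2 and 8.1, and \cite{Li} Section 2). One recovers the usual cohomology for profinite groups and the cohomology of the classifying space for Lie groups. Cohomology takes filtered projective limits of compact groups to inductive limits. If $W=W^1\times\R$, then restriction to $W^1$ is an isomorphism. The last two facts follow from the spectral sequence whose $E_1^{pq}$-term is the sheaf cohomology $H^q(W^p,M)$ of the space $W^p$.

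For a profinite group $H$, let $B^{sm}_H$ be the topos of discrete $H$-sets. For a $G_K$-module $M$, let $\Omega(M)$ be the derived direct image of $M$ under $B_{W_K}\rightarrow B^{sm}_{G_K}$. By the facts above, the restriction of $\Omega(M)$ to $I_v$ is the derived direct image of $M$ under $B_{\Wv}\rightarrow B^{sm}_{I_v}$, and
$$H^q(\Omega(M))=H^q(D,M),\qquad H^n(I_v,\Omega(M))=H^n(\Wv,M).$$

\subsection{Galois cohomology.}\label{sub-galois}
If $v$ is finite, then $I_v$ is torsion-free, and $G_{K_v}$ and $G_{k(v)}$ have strict cohomological dimension two (see \cite{NSW} Chapter VII). For a bounded complex $C$ of $G_K$-modules, let $\Phi(C)$ be the fiber of
$$R\Gamma(G_K,C)\longrightarrow\bigoplus_{v\ \mathrm{real}}R\Gamma(I_v,C).$$
For every $G_K$-module $M$ one has
\begin{equation}\label{tate}
H^n(\Phi(M))=0\quad\mbox{for }n\geq4.
\end{equation}
Indeed, this vanishing holds for $n\geq3$ if $M$ is torsion (\cite{Mi} I.4.10(c) and I.4.16), and for $n\geq2$ if $M$ is a $\Q$-vector space. It follows for $n\geq4$ if $M$ is torsion-free, by embedding $M$ in $M\otimes\Q$, and then in general.

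\subsection{The complex $RF$.}
Let $\Yb_{et}$ be the Artin-Verdier étale topos (see \cite{Mo} Section 6). We denote by $j:B^{sm}_{G_K}\rightarrow\Yb_{et}$ its generic point and by $u_v:B^{sm}_{G_{k(v)}}\rightarrow\Yb_{et}$ its closed points. The stalk of $R^qj_*M$ at $\vb$ is $H^q(I_v,M)$, for any place $v$.

\begin{defn}\label{def-adm}
Let $F$ be an abelian sheaf on $\Yb_{et}$ with generic stalk $M$. We call $F$ \emph{admissible} if $G_K$ acts on $M$ through a finite quotient and the cospecialization map $F_{\vb}\rightarrow M$ is bijective for almost all $v$. It is \emph{$\Z$-constructible} if moreover all its stalks are finitely generated.
\end{defn}

Let $L/K$ be a finite Galois extension, and let $S$ be a finite set of places containing the archimedean and the ramified ones. Let $W_{L/K,S}$ be the quotient of the relative Weil group $W_{L/K}$ by the local units outside $S$. One has $W_K=\varprojlim W_{L/K,S}$. Let $\widetilde{W}_{K_v}$ be the image of $W_{K_v}$ in $W_{L/K,S}$. The projection $q_v:\widetilde{W}_{K_v}\rightarrow W_{k(v)}$ is an isomorphism for $v\notin S$ (\cite{Li} Lemma 3.7).

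By (\cite{Mo} Theorem 5.9), a sheaf on Lichtenbaum's site of level $(L,S)$ consists of an object $X_0$ of $B_{W_{L/K,S}}$, objects $X_v$ of $B_{W_{k(v)}}$, and maps $q_v^*X_v\rightarrow\theta_v^*X_0$. We denote this topos by $\mathfrak{F}_{L,S}$. For $L$ large, the stalks of an admissible sheaf $F$ define an abelian object $F_{L,S}$ of $\mathfrak{F}_{L,S}$. In the same way, the geometric fibers of an étale $\Yb$-scheme $\Ub$ (always of finite type) define an object, again denoted by $\Ub$. Lichtenbaum's cohomology is
$$H^n_W(\Ub,F):=\varinjlim_{L,S}H^n(\mathfrak{F}_{L,S}/\Ub,F_{L,S}).$$

Choose compatible injective resolutions $I^\bullet_{L,S}$ of the $F_{L,S}$. Morin's complex (\cite{Mo} Theorem 8.5 and Proposition 8.6) is
$$RF:\Ub\longmapsto\varinjlim_{L,S}I^\bullet_{L,S}(\Ub).$$
The augmented \v{C}ech complex of each of its terms is exact for every finite étale cover. These terms are therefore sheaves, acyclic on every $\Ub$, and $H^n(\Ub_{et},RF)=H^n_W(\Ub,F)$. We set $R^qF=H^q(RF)$. The functor $R$ takes short exact sequences of admissible sheaves to exact triangles.

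\section{The connected component of the Weil group}

\subsection{The character group.}
Let $N$ be the character group of $D$. Let $A$ be the group of locally constant functions $f:\Sigma\rightarrow\Z$ with $f(\bar{\tau})=-f(\tau)$. It is free of countable rank. Let $V=\varinjlim_L\Hom(U_L,\Q)$, where the transition maps are dual to the norms. One has $V^{G_L}=\Hom(U_L,\Q)$. The next result is classical.

\begin{prop}\label{prop-N}
The group $D$ is compact, connected and abelian, and there is an exact sequence of $G_K$-modules
$$0\rightarrow V\rightarrow N\rightarrow A\rightarrow0.$$
For $v\mid\infty$, restriction of characters along $\theta_v:\Sone\rightarrow D$ is evaluation at $\tau_v$.
\end{prop}

\begin{proof}
One has $D=\varprojlim C^1_L$ along the norm maps, where we let $L$ run over the totally imaginary finite Galois extensions of $K$. By class field theory we may replace $C^1_L$ by its identity component $D_L$. This is the closure of the image of the norm one subgroup
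$$L^1_\infty\simeq\prod_{w\mid\infty}\Sone\times(U_L\otimes\R)$$
of $(L\otimes\R)^\times$. A character of $L^1_\infty$ comes from $D_L$ if and only if it is trivial on a subgroup of finite index of $U_L$ (see \cite{We}; this rests on \cite{Che}). Every character of $\prod\Sone$ extends to such a character. Those which are trivial on $\prod\Sone$ are the characters $\exp(2\pi i\lambda)$ of $U_L\otimes\R$ with $\lambda\in\Hom(U_L,\Q)$. Passing to the limit gives the exact sequence. The last assertion is the compatibility of $\theta_v$ with the maps $L_w^\times\rightarrow C_L$.
\end{proof}

Since $D$ is a projective limit of tori, its cohomology ring is
$$P:=H^*(D,\Z)=\Sym(N),$$
with $N$ in degree two, and $P^q(M):=H^q(D,M)$ is equal to $P^q\otimes M$. As $P$ is torsion-free, the natural map
\begin{equation}\label{projection}
\Omega(\Z)\otimes^LM\longrightarrow\Omega(M)
\end{equation}
is a quasi-isomorphism. For $v\mid\infty$ we denote by $P^q_v(M)$ the kernel of the restriction map $P^q(M)\rightarrow H^q(\Sone,M)$ along $\theta_v$. It is stable under $I_v$. We set $\Nm_v=\sum_{g\in I_v}g$.

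\subsection{Galois cohomology of the symmetric powers.}

\begin{prop}\label{prop-sym}
Let $M$ be a $G_K$-module and let $q\geq1$.
\begin{enumerate}
\item For $v$ finite and $i\geq1$, one has $H^i(I_v,P^q(M))=0$.
\item For $i\geq1$, the map $H^i(G_K,P^q(M))\rightarrow\bigoplus_{v\mid\infty}H^i(I_v,P^q(M))$ is bijective.
\item The map $P^q(M)^{G_K}\rightarrow\bigoplus_{v\mid\infty}P^q(M)^{I_v}/\Nm_vP^q_v(M)$ is surjective.
\end{enumerate}
\end{prop}

\begin{proof}
We may assume $q=2k$. As an abelian group $N$ is $V\oplus A$. Hence the kernel of the surjection
$$P^q(M)\longrightarrow T:=\Sym^k(A)\otimes M$$
is a $\Q$-vector space. This kernel is acyclic for every closed subgroup, it lies in each $P^q_v(M)$, and its $I_v$-invariants are norms. So it suffices to prove the three assertions for $T$, with $P^q_v(M)$ replaced by its image $T_v$.

The group $A$ is a module over the ring of locally constant functions $\Pi\rightarrow\Z$. Therefore $T$ is a module over the ring of locally constant functions on the profinite set $Z=\Pi^k/\mathfrak{S}_k$, compatibly with the action of $G_K$. For an open set $O\subset Z$, let $T_c(O)$ be the union of the $1_{O'}T$ over the compact open subsets $O'\subset O$. For a closed set $Z'$, let $T(Z')=T/T_c(Z-Z')$. For $v\mid\infty$ put $z_v=(\vb,\dots,\vb)\in Z$. By Proposition \ref{prop-N}, one has $T_c(Z-\{z_v\})\subset T_v$.

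We claim that if a closed subgroup $H\subset G_K$ acts freely on an $H$-stable open set $O$, then $T_c(O)$ is $H$-acyclic, and its invariants are norms when $H$ is finite. We may assume that $O$ is compact. Let $H'$ be open and normal in $H$. The finite group $H/H'$ acts freely on the profinite set $O/H'$, so it has an open and closed fundamental domain. If $e$ is the characteristic function of this domain, then
$$T_c(O)^{H'}=\bigoplus_{h\in H/H'}h\big(e\,T_c(O)^{H'}\big)$$
is an induced $H/H'$-module. The claim follows.

The stabilizer in $G_K$ of a point of $Z$ is finite, since a subgroup of finite index in it fixes a point of $\Pi$. Thus a torsion-free subgroup acts freely on $Z$, which proves (1).

For $v$ real, let $Z_v$ be the fixed locus of $I_v$ in $Z$; it contains $z_v$. For $v$ complex, let $Z_v=\{z_v\}$. By (AS), every point of $Z_v$ has stabilizer exactly $I_v$. Suppose that $gz=z'$ with $z\in Z_v$ and $z'\in Z_{v'}$. Then $gI_vg^{-1}=I_{v'}$, and $g\vb=\vb'$; this is clear for complex places and follows from (AS) for real ones. Hence $v=v'$ and $g\in I_v$. So the map
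$$\coprod_{v\mid\infty}(G_K/I_v)\times Z_v\longrightarrow Z$$
is a homeomorphism onto a closed subset $Z_\infty$. By (AS) again, $G_K$ acts freely on $Z-Z_\infty$.

The module $T(G_KZ_v)$ is coinduced from the $I_v$-module $T(Z_v)$, by the map which sends $s$ to the function $g\mapsto(gs)|_{Z_v}$. Indeed, this map is injective because an element with zero germs is zero. Any $t\in T(Z_v)$ has a lift $s$ fixed by all sufficiently small open normal subgroups $H$. The image of $1_{HZ_v}s$ is supported on $I_vH$ and has value $t$ on $H$, and the translates of these functions generate the coinduced module.

The claim and Shapiro's lemma now show that
$$H^i(G_K,T)\longrightarrow\bigoplus_{v\mid\infty}H^i(I_v,T(Z_v))$$
is bijective for $i\geq1$ and surjective for $i=0$. On the other hand, $I_v$ acts freely on $Z-Z_v$. So $H^i(I_v,T)\rightarrow H^i(I_v,T(Z_v))$ is bijective for $i\geq1$, and for $i=0$ its kernel is $\Nm_vT_c(Z-Z_v)\subset\Nm_vT_v$. This proves (2) and (3).
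\end{proof}

\subsection{The real places.}\label{sub-real}
In this subsection $v$ is real and $I_v=\{1,\sigma\}$. We denote the sign module by $\Z^-$.

\begin{lem}\label{lem-basis}
There is a decomposition of $I_v$-modules
$$N=V\oplus\Z x\oplus\bigoplus_{i\geq1}(\Z y_i\oplus\Z\sigma y_i),\qquad\sigma x=-x,$$
where $x$ restricts to the identity character of $\Sone$ and the $y_i$ restrict to zero. The embedding $\theta_v:Q\rightarrow\Wv$ has a continuous retraction $\rho$ over $I_v$.
\end{lem}

\begin{proof}
Let $N'\subset N$ and $A'\subset A$ be the kernels of evaluation at $\tau_v$. By (AS), the group of order four generated by $\sigma$ and complex conjugation acts freely on $\Sigma-\{\tau_v,\bar{\tau}_v\}$. This space is a countable disjoint union of stable compact open sets, so it has an open and closed fundamental domain $\Delta$. The locally constant functions $\Delta\rightarrow\Z$ with compact support form a free abelian group of countably infinite rank, and $A'$ is induced from it. Thus $A'$ is a free $\Z[I_v]$-module and $N'\simeq V\oplus A'$. Next, $N/N'\simeq\Z^-$ and $\Ext^1_{I_v}(\Z^-,N')=H^1(I_v,N'\otimes\Z^-)=0$. This gives $x$.

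The kernel of the character $x$ is normal in $\Wv$, and $Q\rightarrow\Wv/\ker x$ is an isomorphism. This gives $\rho$.
\end{proof}

Consider the graded subring
$$\Lambda=\Z[x^2,\ y_1\cdot\sigma y_1,\ y_2\cdot\sigma y_2,\dots]\subset P.$$
It lives in the degrees divisible by four, and has infinite rank in each such positive degree. The involution $\sigma$ permutes the monomials in $x,y_i,\sigma y_i$ up to sign, and those fixed up to sign span $\Lambda\oplus x\Lambda$. Hence
$$P=\Lambda\oplus x\Lambda\oplus J,$$
where each $J^q$ is the sum of a free $\Z[I_v]$-module and a $\Q[I_v]$-module. We regard $\Lambda$ and $J$ as complexes with zero differential. Let $\Theta$ be the complex
$$\Z[I_v]\xrightarrow{\ 1-\sigma\ }\Z[I_v]\xrightarrow{\ 1+\sigma\ }\Z[I_v]$$
in degrees $0,1,2$. It is the cellular cochain complex of the $2$-sphere with the antipodal action.

\begin{prop}\label{prop-real}
In the derived category of $I_v$-modules one has
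$$\Omega(\Z)\simeq(\Lambda\otimes\Theta)\oplus J.$$
Consequently, for every $G_K$-module $M$ and every $k\geq0$,
$$H^{4k+3}(\Wv,M)=0\quad\mbox{and}\quad H^n(I_v,\tau_{\leq4k+2}\Omega(M))=0\ \mbox{ for }n\geq4k+3.$$
\end{prop}

\begin{proof}
The Serre spectral sequence of the bundle $\R P^2=SU(2)/Q\rightarrow BQ\rightarrow BSU(2)$ is concentrated in even degrees. So $H^n(Q,\Z)$ is $\Z,0,\Z/2,0$ for $n\equiv0,1,2,3$ modulo $4$. Let $\Omega_Q$ be the derived direct image of $\Z$ under $B_Q\rightarrow B^{sm}_{I_v}$. Both $\tau_{\leq2}\Omega_Q$ and $\Theta$ have cohomology $\Z,0,\Z^-$. Such complexes are classified by $\Ext^3_{I_v}(\Z^-,\Z)=\Z/2$. The split one has $I_v$-cohomology $\Z/2$ in degree three, whereas $H^3(I_v,\Theta)=0$ and $H^3(I_v,\tau_{\leq2}\Omega_Q)=H^3(Q,\Z)=0$. Hence $\Theta\simeq\tau_{\leq2}\Omega_Q$. Pulling back along $\rho$, we get a morphism $\Theta\rightarrow\Omega(\Z)$ which identifies $H^*(\Theta)$ with $\Z\oplus\Z x$.

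For $y\in N$, the second Chern class of the representation of $\Wv$ induced from $y$ restricts to $y\cdot\sigma y$ on $D$. So every monomial of $\Lambda$ is the restriction of a class in $H^*(\Wv,\Z)$. Cup products with these classes give a morphism $\Lambda\otimes\Theta\rightarrow\Omega(\Z)$, which identifies $H^*(\Lambda\otimes\Theta)$ with $\Lambda\oplus x\Lambda$. Finally, $J^q$ has projective dimension at most one over $\Z[I_v]$, so the inclusion $J^q\subset P^q$ is induced by a morphism $J^q[-q]\rightarrow\Omega(\Z)$. The sum of these morphisms is a quasi-isomorphism.

The terms of $(\Lambda\otimes\Theta)\oplus J$ are flat over $\Z$. By (\ref{projection}), its tensor product with $M$ represents $\Omega(M)$. This tensor product has $I_v$-acyclic terms, and its terms of degree $4k+3$ are zero. The last assertions follow.
\end{proof}

\subsection{Restriction to the local Weil groups.}
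For any place $v$ and any $q\geq1$, we set
$$\Ht^q_v(M)=\ker\big(\theta_v^*:H^q(\Wv,M)\rightarrow H^q(W^1_{K_v},M)\big).$$
Restriction to $D$ gives a map $r_v:\Ht^q_v(M)\rightarrow P^q(M)^{I_v}$.

\begin{lem}\label{lem-local}
The map $\theta_v^*$ is split surjective, and the following holds.
\begin{enumerate}
\item If $v$ is finite, then $r_v$ is bijective.
\item If $v$ is archimedean, then $\Nm_vP^q_v(M)\subset\im r_v\subset P^q_v(M)$. The map $r_v$ is injective if $v$ is complex or $q\leq2$.
\item If $v$ is real and $M=\Z$, then $\im r_v=P^q_v(\Z)^{I_v}$. The kernel of $r_v$ is isomorphic to $(\Z/2)^{(\N)}$ for $q=6,10,14,\dots$, and it is zero for all other $q$.
\end{enumerate}
\end{lem}

\begin{proof}
The embedding $W^1_{K_v}\rightarrow\Wv$ always has a retraction $\rho$. For finite $v$ we take the projection to $I_v$. For complex $v$ we take a character of $D$ extending the identity of $\Sone$. For real $v$ we use Lemma \ref{lem-basis}.

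If $v$ is finite, then Proposition \ref{prop-sym}(1) gives a long exact sequence
$$H^q(I_v,M)\xrightarrow{\rho^*}H^q(\Wv,M)\rightarrow P^q(M)^{I_v}\rightarrow H^{q+1}(I_v,M)\xrightarrow{\rho^*}H^{q+1}(\Wv,M).$$
Since $\theta_v^*\rho^*$ is the identity, (1) follows.

Let $v$ be archimedean. Clearly $\im r_v\subset P^q_v(M)$. If $a\in H^q(\Wv,M)$ restricts to an element of $P^q_v(M)$, then $a-\rho^*\theta_v^*a$ lies in $\Ht^q_v(M)$ and has the same restriction. Hence $\im r_v$ is the intersection of $P^q_v(M)$ with the image of $H^q(\Wv,M)$. The latter contains all norms, by corestriction. For $q\leq2$, a class which vanishes on $D$ is inflated from $I_v$, because $P^1(M)=0$. It therefore lies in the image of $\rho^*$, which meets $\Ht^q_v(M)$ trivially. For complex $v$ one has $\Wv=D$. This proves (2).

For real $v$, Proposition \ref{prop-real} gives
$$H^q(\Wv,\Z)\simeq\Lambda^q\oplus(J^q)^{I_v}\oplus\Lambda^{q-2}/2.$$
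Restriction to $D$ maps the first two summands isomorphically onto $(P^q)^{I_v}$ and kills the third. This gives the image of $r_v$, and shows that $\ker r_v$ is the torsion subgroup of $\Ht^q_v(\Z)$. As $H^q(\Wv,\Z)=\Ht^q_v(\Z)\oplus H^q(Q,\Z)$, we obtain (3).
\end{proof}

\section{The sheaves $R^qF$}

From now on, $F$ is an admissible sheaf with generic stalk $M$.

\subsection{The stalks.}

\begin{prop}\label{prop-stalks}
The generic stalk of $RF$ is $\Omega(M)$, and $R^0F=F$. For $q\geq1$ and any place $v$, restriction to $\Wv$ gives a surjection
$$(R^qF)_{\vb}\longrightarrow\Ht^q_v(M).$$
It is bijective unless $v$ is finite and $q=1$ or $q=2$. In these two cases its kernel is respectively the kernel and the cokernel of $F_{\vb}\otimes\Q\rightarrow M^{I_v}\otimes\Q$.
\end{prop}

\begin{proof}
Take $(L,S)$ so large that $G_L$ acts trivially on $M$ and $F_{\vb}=M$ for $v\notin S$. The generic point $\iota:B_{W_{L/K,S}}\rightarrow\mathfrak{F}_{L,S}$ is an open embedding. Its closed complement is the coproduct of the $i_v:B_{W_{k(v)}}\rightarrow\mathfrak{F}_{L,S}$. One has $i_v^*R\iota_*=Rq_{v*}\theta_v^*$ by (\cite{Mo} Proposition 4.1), whose proof uses no hypothesis on $K$. Hence the fiber of $F_{L,S}\rightarrow R\iota_*M$ is the finite sum, over $v\in S$, of the direct images under $i_v$ of the fibers of $F_{\vb}\rightarrow Rq_{v*}M$.

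We take cohomology over a connected étale $\Yb$-scheme $\Ub$ with function field $E$, and we pass to the limit over $(L,S)$ using Section \ref{sub-top}. This yields a long exact sequence, natural in $\Ub$,
\begin{equation}\label{loc1}
\cdots\rightarrow\bigoplus_wH^n_w\rightarrow H^n_W(\Ub,F)\rightarrow H^n(W_E,M)\rightarrow\cdots
\end{equation}
Here $w$ runs over the closed points of $\Ub$, and the local terms lie in long exact sequences
\begin{equation}\label{loc2}
\cdots\rightarrow H^n_w\rightarrow H^n(W_{k(w)},F_{\bar{w}})\rightarrow H^n(W_{E_w},M)\rightarrow\cdots
\end{equation}
The summand $H^n_w$ dies when $w$ is removed from $\Ub$. Therefore the map from the generic stalk of $RF$ to $\Omega(M)$, given by pull-back along the morphisms $B_{W_K}\rightarrow\mathfrak{F}_{L,S}$, is a quasi-isomorphism.

Now let $(\Ub,w)$ run over the étale neighborhoods of $\vb$, so that $E$ runs over the finite subextensions of $\bar{K}^{I_v}/K$. Let $\Ub_w$ be the sub-object of $\Ub$ in $\mathfrak{F}_{L,S}$ obtained by discarding all closed points other than $w$. The sequence (\ref{loc1}) holds for $\Ub_w$ with the single summand $H^n_w$. The other summands die in the limit over $\Ub$, so that $(R^nF)_{\vb}=\varinjlim H^n_W(\Ub_w,F)$. Moreover $i_v^*$ maps the sequence for $\Ub_w$ to (\ref{loc2}), by the identity on $H^n_w$. We obtain a Mayer-Vietoris sequence
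$$\cdots\rightarrow(R^nF)_{\vb}\rightarrow H^n(\Wv,M)\oplus\mathcal{K}^n\rightarrow\mathcal{L}^n\rightarrow(R^{n+1}F)_{\vb}\rightarrow\cdots$$
with $\mathcal{K}^n=\varinjlim H^n(W_{k(w)},F_{\vb})$ and $\mathcal{L}^n=\varinjlim H^n(W_{E_w},M)$.

If $v$ is archimedean, then $\mathcal{K}^0=F_{\vb}$, $\mathcal{K}^n=0$ for $n\geq1$, and $\mathcal{L}^n=H^n(W^1_{K_v},M)$. We conclude by the surjectivity of $\theta_v^*$.

Let $v$ be finite. For a discrete $\widehat{\Z}$-module $X$, the group $\varinjlim_mH^n(m\Z,X)$ is $X$ for $n=0$, $X\otimes\Q$ for $n=1$, and zero otherwise (compare \cite{Ge}). Indeed this is clear when an open subgroup acts trivially, and $X$ is a filtered union of such modules. Hence $\mathcal{K}^0=F_{\vb}$, $\mathcal{K}^1=F_{\vb}\otimes\Q$, and $\mathcal{K}^n=0$ for $n\geq2$. Likewise the Hochschild-Serre spectral sequence gives
$$0\rightarrow H^{n-1}(I_v,M)\otimes\Q\rightarrow\mathcal{L}^n\rightarrow H^n(I_v,M)\rightarrow0,$$
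where the left hand term vanishes unless $n=1$. The composite $H^n(\Wv,M)\rightarrow\mathcal{L}^n\rightarrow H^n(I_v,M)$ is $\theta_v^*$. It is surjective, and bijective for $n\leq1$. The Mayer-Vietoris sequence thus gives $(R^0F)_{\vb}=F_{\vb}$, the exact sequence
$$0\rightarrow(R^1F)_{\vb}\rightarrow F_{\vb}\otimes\Q\rightarrow M^{I_v}\otimes\Q\rightarrow(R^2F)_{\vb}\rightarrow\Ht^2_v(M)\rightarrow0,$$
and $(R^qF)_{\vb}=\Ht^q_v(M)$ for $q\geq3$.
\end{proof}

\subsection{Cohomology of the sheaves $R^qF$.}
Let $\alpha:R^qF\rightarrow j_*P^q(M)$ be the adjunction map and let $\mathcal{N}^q$ be its kernel. On the stalks at $\vb$, the map $\alpha$ is the surjection of Proposition \ref{prop-stalks} followed by $r_v$.

\begin{thm}\label{thm-acyclic}
One has $R^qF=0$ for $q\equiv3$ modulo $4$. For every $q\geq1$, one has $H^p(\Yb_{et},R^qF)=0$ for all $p\geq1$, and there is an exact sequence
\begin{equation}\label{sections}
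0\rightarrow\mathcal{N}^q(\Yb)\rightarrow H^0(\Yb_{et},R^qF)\rightarrow P^q(M)^{G_K}\rightarrow\bigoplus_{v\mid\infty}P^q(M)^{I_v}/\im r_v\rightarrow0.
\end{equation}
\end{thm}

\begin{proof}
The first assertion follows on stalks from Propositions \ref{prop-stalks} and \ref{prop-real} and Lemma \ref{lem-local}.

By Proposition \ref{prop-sym}(1), one has $R^ij_*P^q(M)=\bigoplus_{v\mid\infty}u_{v*}H^i(I_v,P^q(M))$ for $i\geq1$. These sheaves are acyclic. So the Leray spectral sequence of $j$ reduces to a long exact sequence
\begin{multline*}
0\rightarrow H^1(\Yb_{et},j_*P^q(M))\rightarrow H^1(G_K,P^q(M))\rightarrow\bigoplus_{v\mid\infty}H^1(I_v,P^q(M))\\
\rightarrow H^2(\Yb_{et},j_*P^q(M))\rightarrow\cdots
\end{multline*}
By Proposition \ref{prop-sym}(2), the sheaf $j_*P^q(M)$ is acyclic.

By Lemma \ref{lem-local}(1), the cokernel of $\alpha$ is the acyclic sheaf $\bigoplus_{v\mid\infty}u_{v*}(P^q(M)^{I_v}/\im r_v)$. The group $P^q(M)^{G_K}$ maps onto its global sections, by Lemma \ref{lem-local}(2) and Proposition \ref{prop-sym}(3). Hence the image of $\alpha$ is acyclic.

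Finally, $\mathcal{N}^q$ is supported at finitely many closed points, and its stalks at the finite places are $\Q$-vector spaces. So it is acyclic as well. The acyclicity of $R^qF$ and the sequence (\ref{sections}) follow.
\end{proof}

\begin{cor}\label{cor-R2}
There is an exact sequence of sheaves
$$0\rightarrow R^2\Z\rightarrow j_*N\rightarrow\bigoplus_{v\ \mathrm{complex}}u_{v*}\Z\rightarrow0.$$
If $\Ub$ is connected with function field $E$, and if $c$ is the number of complex places of $E$ which do not belong to $\Ub$, then $R^2\Z(\Ub)\simeq\Hom(U_E,\Q)\oplus\Z^c$.
\end{cor}

\begin{proof}
For real $v$, evaluation at $\tau_v$ vanishes on $N^{I_v}$. So the exact sequence follows from Proposition \ref{prop-stalks} and Lemma \ref{lem-local}. The group $N^{G_E}$ is an extension of $A^{G_E}$ by the divisible group $\Hom(U_E,\Q)$, and $A^{G_E}$ is free on the complex places of $E$. This gives the second assertion.
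\end{proof}

\begin{cor}\label{cor-torsion}
If $F$ is a torsion sheaf, then $R^1F=0$ and $R\Gamma(\Yb_{et},R^2F)=0$.
\end{cor}

\begin{proof}
Proposition \ref{prop-stalks} and Lemma \ref{lem-local} give $R^1F=0$ and $\mathcal{N}^2=0$. One has $P^2(M)=A\otimes M$. A global section of $R^2F$ is therefore a $G_K$-equivariant function $f:\Sigma\rightarrow M$ with $f(\bar{\tau})=-f(\tau)$, and it vanishes at each $\tau_v$ by Lemma \ref{lem-local}(2). The orbits of the $\tau_v$ and $\bar{\tau}_v$ cover $\Sigma$, so $f=0$.
\end{proof}

\section{Étale complexes for an arbitrary number field}

\subsection{The truncated complexes.}

\begin{prop}\label{prop-ext}
Let $\mathcal{G}$ be a torsion-free $\Z$-constructible sheaf on $\Yb_{et}$.
\begin{enumerate}
\item For $k\geq0$ and $n\geq4k+4$, one has $\Ext^n(\mathcal{G},\tau_{\leq4k+2}RF)=0$.
\item If $K$ is totally imaginary, $q\geq3$ and $n\geq2$, then $\Ext^n(\mathcal{G},R^qF)=0$.
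\end{enumerate}
\end{prop}

\begin{proof}
Let $C$ be a bounded complex of sheaves with generic stalk $C_\eta$. The complex $Ru_v^!C$ is the fiber of $C_{\vb}\rightarrow R\Gamma(I_v,C_\eta)$, and the fiber of $C\rightarrow Rj_*C_\eta$ is $\bigoplus_vu_{v*}Ru_v^!C$. The $\Z$-constructible sheaves are noetherian and generate the category of sheaves (see \cite{SGA4} IX.2.9; the finitely many archimedean stalks make no difference). So $\Ext^n(\mathcal{G},-)$ commutes with direct sums. The stalks of $\mathcal{G}$ are lattices. Let $X$ be the $\Z$-dual of its generic stalk and let $X_v$ be that of $\mathcal{G}_{\vb}$. We obtain an exact sequence
\begin{equation}\label{ext-loc}
\bigoplus_vH^n(G_{k(v)},X_v\otimes Ru_v^!C)\rightarrow\Ext^n(\mathcal{G},C)\rightarrow H^n(G_K,X\otimes C_\eta).
\end{equation}

Take $C=\tau_{\leq4k+2}RF$ and $n\geq4k+4$. Then $X\otimes C_\eta=\tau_{\leq4k+2}\Omega(X\otimes M)$. The complex $\Phi(P^q(X\otimes M))$ has cohomology in degrees at most $1$ for $q\geq1$, by Proposition \ref{prop-sym}(2), and in degrees at most $3$ for $q=0$, by (\ref{tate}). Hence $H^n(\Phi(X\otimes C_\eta))=0$. So $H^n(G_K,X\otimes C_\eta)$ injects into $\bigoplus_{v\ \mathrm{real}}H^n(I_v,X\otimes C_\eta)$, which is zero by Proposition \ref{prop-real}.

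Let $v$ be archimedean. Both $C_{\vb}$ and $R\Gamma(I_v,C_\eta)$ have cohomology in degrees at most $4k+2$, the latter by Proposition \ref{prop-real} when $v$ is real. Since $G_{k(v)}$ is trivial, the term of index $v$ in (\ref{ext-loc}) vanishes.

Let $v$ be finite. For $q\geq1$, Proposition \ref{prop-sym}(1) and Lemma \ref{lem-local}(1) show that $Ru_v^!R^qF$ is the module $\mathcal{N}^q_{\vb}$ placed in degree zero. This is a $\Q$-vector space, and it is zero for $q\geq3$. So the sheaves $R^qF$ with $q\geq1$ contribute to the term of index $v$ only in degrees $1$ and $2$. The contribution of $R^0F=F$ is the cohomology of the fiber of
$$R\Gamma(G_{k(v)},X_v\otimes F_{\vb})\longrightarrow R\Gamma(G_{K_v},X_v\otimes M).$$
It vanishes in degrees at least $4$, since both groups have strict cohomological dimension two. This proves (1).

For (2), take $C=R^qF$. The right hand term of (\ref{ext-loc}) vanishes for $n\geq1$ by Proposition \ref{prop-sym}(2). The terms at the finite places vanish for all $n$, and those at the complex places vanish for $n\geq2$.
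\end{proof}

\begin{thm}\label{thm-trunc}
Let $K$ be any number field, let $F$ be admissible, and let $R_WF=\tau_{\leq2}RF$. For every étale $\Yb$-scheme $\Ub$ one has
\begin{eqnarray*}
H^n(\Ub_{et},R_WF)&=&H^n_W(\Ub,F)\mbox{ for }n\leq3,\\
&=&0\mbox{ for }n\geq4.
\end{eqnarray*}
For $n\geq4$, the canonical map $H^n_W(\Yb,F)\rightarrow H^0(\Yb_{et},R^nF)$ is an isomorphism.
\end{thm}

\begin{proof}
Since $R^3F=0$, we have an exact triangle $R_WF\rightarrow RF\rightarrow\tau_{\geq4}RF$. This gives the result for $n\leq3$. The vanishing for $n\geq4$ is Proposition \ref{prop-ext}(1), for $k=0$ and for the free abelian sheaf $\mathcal{G}=\Z_{\Ub}$ on $\Ub$. It follows that $H^n_W(\Yb,F)=H^n(\Yb_{et},\tau_{\geq4}RF)$ for $n\geq4$. By Theorem \ref{thm-acyclic}, this group is $H^0(\Yb_{et},R^nF)$.
\end{proof}

\subsection{The expected Weil-étale cohomology.}
Let $Pic^1(\Yb)$ be the Arakelov class group, that is, the quotient of $C^1_K$ by the image of the unit idèles. Its dual is an extension of $\Hom(U_K,\Z)$ by $Pic(Y)^{\mathcal{D}}$. Lichtenbaum's computations in degrees at most three (\cite{Li} Theorems 5.10 and 6.3) hold for all number fields. Together with Theorem \ref{thm-trunc}, they give Theorems 9.5 and 9.6 of \cite{Mo} with no hypothesis on $K$.

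\begin{cor}\label{cor-values}
For any number field $K$, one has
\begin{eqnarray*}
H^n(\Yb_{et},R_W\Z)&=&\Z\mbox{ for }n=0,\\
&=&0\mbox{ for }n=1,\\
&=&Pic^1(\Yb)^{\mathcal{D}}\mbox{ for }n=2,\\
&=&\mu_K^{\mathcal{D}}\mbox{ for }n=3,\\
&=&0\mbox{ for }n\geq4.
\end{eqnarray*}
The hypercohomology of $R_W(\varphi_!\Z)$ is $0$ for $n=0$ and $(\prod_{v\mid\infty}\Z)/\Z$ for $n=1$. It agrees with that of $R_W\Z$ for $n\geq2$.
\end{cor}

\begin{thm}\label{thm-fg}
The functor $R_W$ takes short exact sequences of admissible sheaves to exact triangles. If $F$ is torsion, then $H^n(\Yb_{et},R_WF)=H^n(\Yb_{et},F)$ for all $n$. If $F$ is $\Z$-constructible, then $H^n(\Yb_{et},R_WF)$ is finitely generated for all $n$.
\end{thm}

\begin{proof}
The first assertion holds because $R^3$ vanishes on admissible sheaves. The second is Corollary \ref{cor-torsion}.

Call a $\Z$-constructible sheaf good if it satisfies the third assertion. Direct summands of good sheaves are good, and if two terms of a short exact sequence are good then so is the third. A sheaf with finite stalks is good, by the second assertion and the finiteness of its étale cohomology (see \cite{Mi} II.3.1; the archimedean places contribute finite groups). A sheaf $u_{v*}X$ is good, since its Weil-étale cohomology is $H^*(W_{k(v)},X)$. Hence every sheaf with finite generic stalk is good.

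It follows that $F$ is good if and only if $j_*(M/M_{tors})$ is good, and that this depends only on $M\otimes\Q$. By semisimplicity, it remains to treat $F=j_*\Z[Gal(L/K)]$ for a totally imaginary Galois extension $L/K$. We apply Shapiro's lemma to (\ref{loc1}) and (\ref{loc2}). For a place $w$ of $L$, let $U_w$ be the maximal compact subgroup of $L_w^\times$. The local term $H^n_v$ is zero for $n\leq2$, and
$$H^3_v=\bigoplus_{w\mid v}H^2(W_{L_w},\Z)=\bigoplus_{w\mid v}U_w^{\mathcal{D}}.$$
The groups $H^n(W_L,\Z)$ are $\Z,0,(C^1_L)^{\mathcal{D}},0$ for $n=0,1,2,3$ (\cite{Li} Theorem 3.6). Thus $H^0_W(\Yb,F)=\Z$ and $H^1_W(\Yb,F)=0$, while $H^2_W(\Yb,F)$ and $H^3_W(\Yb,F)$ are the kernel and the cokernel of the restriction map $(C^1_L)^{\mathcal{D}}\rightarrow\bigoplus_wU_w^{\mathcal{D}}$. These are the duals of the Arakelov class group of $L$ and of $\mu_L$. Both are finitely generated.
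\end{proof}

\subsection{The decomposition of $RF$.}

\begin{thm}\label{thm-split}
For any number field $K$ and any admissible sheaf $F$, there is an isomorphism in the derived category of $\Yb_{et}$
$$RF\simeq R_WF\oplus\bigoplus_{k\geq1}\tau_{[4k,4k+2]}RF.$$
If $K$ is totally imaginary, then
$$RF\simeq R_WF\oplus\bigoplus_{k\geq2}R^{2k}F[-2k].$$
If $K$ has a real place, then for no $k\geq0$ is $\tau_{[4k,4k+2]}R\Z$ the sum of its shifted cohomology sheaves.
\end{thm}

\begin{proof}
Let $C$ be a bounded complex with cohomology in degrees at most $m$. Suppose that $\Ext^n(\mathcal{G},C)=0$ for all $n\geq m$ and all torsion-free $\Z$-constructible $\mathcal{G}$. We claim that $\Hom(C',C[1])=0$ for every complex $C'$ with cohomology in degrees at least $m$. Let $I^\bullet$ be an injective resolution of $C$, and let $Z^m\subset I^m$ be the sheaf of cocycles. A subsheaf $\mathcal{G}$ of a generator $\Z_{\Ub}$ is torsion-free and $\Z$-constructible. Hence
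$$\Ext^1(\Z_{\Ub}/\mathcal{G},Z^m)=\Ext^{m+1}(\Z_{\Ub}/\mathcal{G},C)=0.$$
By Baer's criterion $Z^m$ is injective. So $C$ is represented by a bounded complex of injectives which is zero in degrees greater than $m$. The claim follows.

By Proposition \ref{prop-ext}(1), the claim applies to $C=\tau_{\leq4k+2}RF$ with $m=4k+4$. Since $R^{4k+3}F=0$, we have an exact triangle
$$\tau_{\leq4k+2}RF\rightarrow\tau_{\leq4k+6}RF\rightarrow\tau_{[4k+4,4k+6]}RF,$$
and it splits. The splittings give morphisms from the blocks to $RF$, whose sum is a quasi-isomorphism.

Suppose that $K$ is totally imaginary and $k\geq1$. Then $R^{4k+1}F=0$ by Proposition \ref{prop-stalks} and Lemma \ref{lem-local}. By Proposition \ref{prop-ext}(2), the claim applies to $C=R^{4k}F[-4k]$ with $m=4k+2$. So the $k$-th block splits.

Suppose that $v$ is real. By Proposition \ref{prop-real}, the generic stalk of $\tau_{[4k,4k+2]}R\Z$ has bounded $I_v$-cohomology. Its cohomology module $P^{4k}$ has the trivial module $\Z x^{2k}$ as a direct summand, so the $I_v$-cohomology of $P^{4k}$ is unbounded. Hence the block does not split.
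\end{proof}

\section{Lichtenbaum's cohomology in higher degrees}

\subsection{The groups.}

\begin{thm}\label{thm-groups}
Let $K$ be a number field with $r_1$ real places, and let $n\geq4$. Then
\begin{eqnarray*}
H^n_W(\Yb,\Z)&=&0\mbox{ for }n\mbox{ odd},\\
&\simeq&\Z^{(\N)}\oplus\Q^{(\N)}\oplus(\Z/2)^{(\N)}\mbox{ if }n\equiv2\mbox{ mod }4\mbox{ and }r_1>0,\\
&\simeq&\Z^{(\N)}\oplus\Q^{(\N)}\mbox{ in all other cases}.
\end{eqnarray*}
For $n=2k$, restriction to $D$ identifies the quotient of $H^n_W(\Yb,\Z)$ by its torsion subgroup with the group $E_k$ of elements of $\Sym^k(N)^{G_K}$ whose value at each $\tau_v$ is zero.
\end{thm}

\begin{proof}
We combine Theorem \ref{thm-trunc}, the sequence (\ref{sections}) and Lemma \ref{lem-local}. We find that $H^n_W(\Yb,\Z)=0$ for odd $n$. For $n=2k$, it is an extension of $E_k$ by $\bigoplus_{v\ \mathrm{real}}\ker r_v$. This sum is $(\Z/2)^{(\N)}$ if $n\equiv2$ modulo $4$ and $r_1>0$, and it is zero otherwise. The group $E_k$ is torsion-free, and a torsion subgroup of bounded exponent is a direct summand. So it remains to determine $E_k$.

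The kernel of $\Sym^k(N)\rightarrow\Sym^k(A)$ is a countable $\Q$-vector space. Hence $E_k$ is the direct sum of a countable $\Q$-vector space containing $\Sym^k(V)^{G_K}$ and of a subgroup of finite corank in the countable free abelian group $\Sym^k(A)^{G_K}$. We must show that both have infinite rank for $k\geq2$.

The actions on $V$ and $A$ extend to $G_{\Q}$. For a prime $p$, let $\pi_p$ be the two-dimensional irreducible rational representation of $Gal(\Q(\mu_3,\sqrt[3]{p})/\Q)\simeq\mathfrak{S}_3$. The $\pi_p$ are pairwise non-isomorphic. Complex conjugation has both eigenvalues $1$ and $-1$ on $\pi_p$. So $\pi_p$ occurs in $V$, by Dirichlet's unit theorem, and in $A\otimes\Q$. The invariant ring of $\pi_p$ has generators of degrees $2$ and $3$, so that $\Sym^k(\pi_p)$ has a non-zero invariant for every $k\geq2$. These invariants are linearly independent as $p$ varies.
\end{proof}

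\subsection{The ring.}
Let $\Bbbk$ be a field, regarded as a constant sheaf with the discrete topology. Let
$$B=H^*(D,\Bbbk)=\Sym_{\Bbbk}(N\otimes\Bbbk).$$
This is a polynomial ring, integral over $B^{G_K}$. Restriction to $D$ is a homomorphism of graded $\Bbbk$-algebras $H^*_W(\Yb,\Bbbk)\rightarrow B^{G_K}$. We denote its image by $\mathcal{R}$.

\begin{lem}\label{lem-inv}
The algebra $\mathcal{R}$ is the quotient of $H^*_W(\Yb,\Bbbk)$ by the span of its nilpotent homogeneous elements. Moreover
$$B^{G_K}=\{t\in\Frac\mathcal{R}:\ \mbox{there is }d\in\mathcal{R}-\{0\}\mbox{ with }dt^m\in\mathcal{R}\mbox{ for all }m\geq0\}.$$
In particular, the graded $\Bbbk$-algebra $H^*_W(\Yb,\Bbbk)$ determines the graded $\Bbbk$-algebra $B^{G_K}$.
\end{lem}

\begin{proof}
Nilpotent elements map to zero, since $B$ is a domain. Conversely, let $a$ be a homogeneous class of positive degree which vanishes on $D$. For real $v$, let $a_v$ be its restriction to $\Wv$, in which $D$ has index two. If the characteristic of $\Bbbk$ is not $2$, then $a_v=0$. In characteristic $2$, the Gysin sequence shows that $a_v$ is a multiple of the class $e\in H^1(\Wv,\Bbbk)$ defined by $D$. One has $e^3\in H^3(\Wv,\Bbbk)=0$ by Proposition \ref{prop-real}. In both cases $a^4$ has degree at least four, and its germ at every point of $\Yb$ is zero by Proposition \ref{prop-stalks} and Lemma \ref{lem-local}. So $a^4=0$ by Theorem \ref{thm-trunc}.

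For $v\mid\infty$, the group $\mathfrak{a}_v=\bigoplus_q\Nm_vP^q_v(\Bbbk)$ is a homogeneous ideal of $B^{I_v}$. It is not zero; for real $v$ it contains $y_1+\sigma y_1$. By integrality it meets $B^{G_K}$ non-trivially. Let $\mathfrak{a}$ be the part of degree at least four of $B^{G_K}\cap\bigcap_{v\mid\infty}\mathfrak{a}_v$. This is a non-zero ideal of the domain $B^{G_K}$. It is contained in $\mathcal{R}$, by Theorem \ref{thm-trunc}, the sequence (\ref{sections}) and Lemma \ref{lem-local}(2).

Hence $\mathcal{R}$ and $B^{G_K}$ have the same fraction field, and every $t\in B^{G_K}$ satisfies the displayed condition with any non-zero $d\in\mathfrak{a}$. Conversely, an element satisfying this condition is $G_K$-invariant, and it lies in $B$ because $B$ is factorial. The grading is recovered by writing a homogeneous element as a quotient of homogeneous elements of $\mathcal{R}$.
\end{proof}

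The next lemma adapts to profinite groups the argument by which a finite linear group without reflections is recovered from its quotient singularity (see Prill \cite{Pr}).

\begin{lem}\label{lem-prill}
Let $G$ and $G'$ be profinite groups with discrete $\Bbbk$-linear representations $X$ and $X'$. Assume that $g-1$ has rank at least two for every non-trivial element $g$ of either group. If the graded $\Bbbk$-algebras $\Sym(X)^G$ and $\Sym(X')^{G'}$ are isomorphic, then $G\simeq G'$.
\end{lem}

\begin{proof}
We may assume that $\Bbbk$ is algebraically closed. In this proof, let $B=\Sym(X)$ and $B'=\Sym(X')$, with $X$ and $X'$ in degree one. We identify the two invariant rings with a single ring $\mathcal{O}$, and we embed $B$ and $B'$ in an algebraic closure of $\Frac\mathcal{O}$. The actions are faithful, so $\Frac B$ and $\Frac B'$ are Galois over $\Frac\mathcal{O}$ with groups $G$ and $G'$. By symmetry it suffices to show that $X'\subset B$.

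The ring $\mathcal{O}=B\cap\Frac\mathcal{O}$ is a Krull domain, and $B$ and $B'$ are its integral closures in the two fields. The primes of height one of $B$, or of $B'$, are therefore exactly those above the primes of height one of $\mathcal{O}$. They are principal. An element $g$ of the inertia group of such a prime $hB'$ satisfies $(g-1)X'\subset X'\cap hB'$. The right hand side has dimension at most one, so $g=1$. Hence $\Frac B'$ is unramified at every prime of height one of $\mathcal{O}$, with separable residue extensions. By base change, for $y\in X'$ the extension $(\Frac B)(y)$ is unramified at every prime of height one of $B$.

The element $y$ is a root of $\prod_{y'\in G'y}(T-y')\in\mathcal{O}[T]\subset B[T]$. This polynomial is monic, and it is homogeneous when $T$ has degree one. Its monic irreducible factor $f\in B[T]$ vanishing at $y$ is homogeneous as well. The coefficients of $f$ lie in $B_0=\Sym(X_0)$, for some finite-dimensional subspace $X_0\subset X$. Let $\mathcal{C}$ be the normalization of $B_0[T]/(f)$. It is an $\N$-graded domain, finite over $B_0$, whose part of degree zero is $\Bbbk$.

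The ring $\mathcal{C}\otimes_{B_0}B$ is a polynomial ring over $\mathcal{C}$, so it is the normalization of $B$ in $(\Frac B)(y)$. By faithfully flat descent, $\mathcal{C}$ is étale over $B_0$ in codimension one. By the Zariski-Nagata purity theorem (\cite{SGA1} X.3.1), it is étale over $B_0$. The fiber $\mathcal{C}/X_0\mathcal{C}$ is then a reduced graded algebra of finite dimension, so it is equal to $\Bbbk$. Hence $\mathcal{C}$ has degree one over $B_0$, and $y\in B$.
\end{proof}

\begin{thm}\label{thm-ring}
Let $K$ and $K'$ be number fields, with compactifications $\Yb$ and $\Yb'$. Let $\Bbbk$ be either $\Z$ or a field. If $H^*_W(\Yb,\Bbbk)$ and $H^*_W(\Yb',\Bbbk)$ are isomorphic as graded $\Bbbk$-algebras, then $K$ and $K'$ are isomorphic.
\end{thm}

\begin{proof}
The description of the stalks shows that $R\Z\otimes\Q\simeq R\Q$. Hence $H^*_W(\Yb,\Z)\otimes\Q=H^*_W(\Yb,\Q)$, and we may assume that $\Bbbk$ is a field.

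Let $g\in G_K$ be non-trivial. The set $\Pi$ is infinite, and $g$ fixes at most one of its points by (AS). So there are non-empty compact open sets $O_1,O_2\subset\Pi$ such that $O_1,gO_1,O_2,gO_2$ are pairwise disjoint. Applying $g-1$ to non-zero elements of $A\otimes\Bbbk$ supported on $O_1$ and on $O_2$, we see that $g-1$ has rank at least two on $A\otimes\Bbbk$. The same then holds on $N\otimes\Bbbk$, of which $A\otimes\Bbbk$ is a quotient. Lemmas \ref{lem-inv} and \ref{lem-prill} give an isomorphism of profinite groups $G_K\simeq G_{K'}$. By the theorem of Neukirch and Uchida (\cite{NSW} Theorem 12.2.1), number fields with isomorphic absolute Galois groups are isomorphic.
\end{proof}

\begin{rem}
Theorem \ref{thm-ring} needs both the higher degrees and the product. The fields $\Q$, $\Q(\sqrt{-7})$ and $\Q(\sqrt{-11})$ all have integral cohomology $\Z,0,0,\Z/2$ in degrees at most three. By Theorem \ref{thm-groups}, the last two have isomorphic groups $H^n_W(\Yb,\Z)$ for every $n$.
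\end{rem}

\end{document}
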